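\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\PA}{\mbox{\bf PA}}
\newcommand{\clone}{\mbox{\bf CLA1}}
\newcommand{\cltw}{\mbox{\bf CL12}}
\newcommand{\full}{\mbox{\bf CLA}_{\rm full}}
\newcommand{\tame}{\mbox{\bf CLA}_{\rm tame}}
\newcommand{\ada}{\mbox{\large $\sqcap$}}
\newcommand{\ade}{\mbox{\large $\sqcup$}}
\newcommand{\br}{\mathrel{\circ\!\!-}}
\newcommand{\Rob}{\mathit{Q}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\wait}{\mathrm{wait}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ $\Box$\vspace{.1in}}

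\begin{document}

\title{The completeness of Peano arithmetic over computability logic,\\ and the exact strength of {\bf CLA1}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Computability logic} (CL) interprets formulas as games and accepts those that an algorithm can win. Japaridze's system $\clone$ is Peano arithmetic $\PA$ rebuilt on a fragment of this logic, with a rule of constructive induction. We determine what that rule yields. Over CL with branching recurrence, with logical consequence understood semantically, it yields everything: an arithmetical sentence is provable if and only if it is computable. Four fixed theorems logically imply every computable sentence, including every truth of first-order arithmetic. For $\clone$ itself we answer two questions of Japaridze. The system is conservative over $\PA$, and its theorems are exactly the sentences that $\PA$ proves to be won by an explicitly given multiply recursive strategy. The boundary between conservativity and completeness is syntactic. If recurrences are kept outside the scopes of blind quantifiers, the elementary theorems remain those of $\PA$, although the provable problems already exceed every recursive time bound.
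\end{abstract}

\section{Introduction}

{\em Computability logic} (CL), introduced in \cite{Jap03}, treats formulas as games between a machine ($\top$) and its environment ($\bot$). A formula counts as ``true'' when some algorithm wins it. We assume familiarity with the basic notions, for which \cite{Japfin} is a tutorial, and with the paper \cite{Jap10}.

That paper built the first applied theory on CL. Its system $\clone$ has the axioms of $\PA$, an axiom saying that successor is computable, and two rules: Logical Consequence, which appeals to the calculus $\cltw$, and Constructive Induction. Japaridze proposed the metatheory of such systems as a line of research, and asked whether $\clone$ is conservative over $\PA$. Subsequent work turned to systems designed for given complexity classes, from polynomial time to primitive recursion \cite{cla4,cla5,cla11}. The strongest systems, {\bf CLA8}--{\bf CLA10} \cite{cla8}, use additional rules to reach the problems whose computability $\PA$ can prove. None of them has recurrence operators in its formulas. The strength of the original system remained unknown: \cite{cla4} expects it to lie far beyond primitive recursion and asks how far.

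Behind these questions lies a more basic one. How much about computability is contained in the Peano axioms and constructive induction, if the underlying logic is not the limiting factor? Our main result says that all of it is. Let $\full$ be $\clone$ with branching recurrence admitted in formulas and with Logical Consequence referring to validity in CL. By Theorem \ref{complete},
\begin{quote}
{\em a sentence is provable in $\full$ if and only if it is computable.}
\end{quote}
No arithmetical axiom or search rule is added. The sentence may express a problem of infinite depth, and it may equally be an ordinary first-order statement. Of course $\full$ is not an effective system. The theorem shows that the incompleteness of CL-based Peano arithmetic is due entirely to the restrictions placed on its logic. In classical arithmetic the logic is complete and the axioms are what fall short.

We then have two ways of restricting the logic. The first is $\clone$, whose theorems are characterized in Theorem \ref{exact}. The second is the system $\tame$, which is $\full$ with no recurrence allowed in the scope of a blind quantifier (Theorems \ref{tameone} and \ref{tametwo}). The results are as follows.

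\begin{center}
\begin{tabular}{l|l|l|l}
 & elementary & $\Sigma_1$-defined functions & finite-depth\\
 & theorems & proved computable & problems\\ \hline
$\clone$ & those of $\PA$ & multiply recursive & multiply recursive time\\
$\tame$ & those of $\PA$ & $\PA$-provably recursive & no recursive time bound\\
$\full$ & all true sentences & all recursive & all computable
\end{tabular}
\end{center}

The closest precedent for the main result is the observation in \cite{Jap10}, credited there to the referee and repeated in \cite{baby}, that Tennenbaum's theorem makes CL-based arithmetic categorical. Plisko \cite{Pli} had used Tennenbaum's theorem in a similar way for realizability. That observation does not give completeness. The environment need not be algorithmic, so it can supply the operations of a nonstandard model. We need a theorem that no strategy at all can win in such a model.

Our analysis of $\clone$ separates the totality of a strategy from its correctness, as Kreisel's modified realizability does \cite{Kre}. The resulting bound parallels the work of Parsons \cite{Par} on fragments of $\PA$, and of Visser, Wehmeier and Burr \cite{Weh,Bur} on prenex induction in intuitionistic arithmetic. The form of Theorem \ref{exact} follows the intensional completeness theorems of \cite{cla4,cla8}. Conservativity is the easy part of it, and could also be obtained by formalizing soundness as in \cite{cla8}. The strategy in Theorem \ref{tametwo} is a variant of Spector's bar recursion \cite{Spe}.

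\section{Detecting nonstandard numbers, informally}\label{informal}

A number $w\leq m$ is hidden from us. We may put questions of one kind to an adviser: we name $x$ and $y$, and the adviser must assert either $w=x\rightarrow w=y$ or $w=y\rightarrow w=x$. When $x\neq y$, this rules out one of the two candidates. A knockout tournament finds $w$: start with $0$, and match the current survivor against $1,2,\ldots,m$ in turn. Writing $!$ for branching recurrence, the problem just solved is
\[
\Fin:\qquad \ada m\forall w\Bigl(\,!\,\ada x\ada y\bigl((w=x\rightarrow w=y)\sqcup(w=y\rightarrow w=x)\bigr)\ \rightarrow\ \ade z(w\leq m\rightarrow w=z)\Bigr).
\]
The blind quantifier hides $w$, and the recurrence permits any number of questions. The tournament is a recursion on $m$, so $\Fin$ is provable by constructive induction.

Now let $m$ be an infinite element of a nonstandard model, and take the adviser's side. Answer so that $0$ is never ruled out. A questioner who never commits to a value loses, because $w$ could be $0$. A questioner who commits to $z$ does so after finitely many questions, while infinitely many standard numbers lie below $m$. Pick one that differs from $z$ and has not been mentioned, and from then on avoid ruling it out. Again the questioner loses.

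So a machine that has $\Fin$ as a resource can defeat the supplier of that resource in every nonstandard model. It needs to solve its own goal only in the standard model. This is why every computable sentence is a logical consequence of a few fixed theorems.

\section{The three systems defined formally}\label{defs}

A {\bf $\clone$-formula} is built from equations between $0,{}',+,\times$-terms by $\neg,\wedge,\vee$, the blind quantifiers $\forall,\exists$, and the choice operators $\sqcap,\sqcup,\ada,\ade$. Negation applies only to atoms; its other uses, and $\rightarrow$, are abbreviations. Such a formula is {\bf elementary} if it has no choice operators. A {\bf surface occurrence} is one outside the scopes of all choice operators. The {\bf elementarization} $\|F\|$ replaces the surface $\sqcap,\ada$-subformulas of $F$ by $\top$ and the surface $\sqcup,\ade$-subformulas by $\bot$. It is true iff the machine wins $F$ when no moves are made.

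A {\bf formula} may also contain branching recurrence $!$ and its dual $?$. In $!A$ the environment may repeatedly split the play, producing a binary tree of threads. A move at a node is a move in all threads through that node, and the machine must win $A$ along every infinite bit string. A run of $\forall xA(x)$ is won by the machine iff it is a won run of $A(c)$ for every constant $c$. A formula is {\bf tame} if no recurrence in it lies in the scope of a blind quantifier.

Interpretations are those of \cite{Jap10}. The universe is the set of constants, and $=$ is interpreted as a congruence. We call the quotient the {\bf structure} of the interpretation. Every element of the structure is thus named by a constant, and every countable structure arises in this way. (Section \ref{variations} treats universes with unnamed objects.) {\bf Valid} means uniformly valid. A sentence $X$ is {\bf computable} if the game $X^\dagger$ given by the standard interpretation is computable.

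We write $\vec G\Rightarrow F$ for the sequents of \cite{Jap10}, where the machine may replicate the resources $\vec G$ finitely many times. We write $G_1,\ldots,G_n\br F$ for $!G_1\wedge\ldots\wedge\,!G_n\rightarrow F$. A solution of the former is, after renaming moves, a solution of the latter.

\begin{fact}\label{known}
1. \cite{Jap10} A recurrence-free sequent $\vec G\Rightarrow F$ is provable in $\cltw$ iff it is valid.

2. \cite{Japfin} The theorems of affine logic, with $!$ as the exponential, are valid. Modus ponens and the passage from $A$ to $!A$ preserve computability, by effective constructions that do not depend on the interpretation.
\end{fact}

By clause 2, Cut, Weakening and Contraction for $\br$ also preserve computability effectively. The constructions only simulate the given machines, so they apply to machines with oracles too.

\begin{definition}\em
All three systems are natural deduction systems. Their axioms are those of $\PA$, with induction for elementary formulas, and $\Succ=\ada x\ade y(y=x')$. {\bf Constructive Induction} (CI) infers $\ada xF(x)$ from $F(0)$ and a subdeduction of $F(x')$ from the hypothesis $F(x)$, where $x$ is fresh. {\bf Logical Consequence} (LC) infers $F$ from $\vec G$ under the following conditions.
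\begin{itemize}
\item In $\clone$, only $\clone$-formulas are used, and $\cltw\vdash\vec G\Rightarrow F$ is required.
\item In $\full$, all formulas are used, and $\vec G\br F$ is required to be valid.
\item $\tame$ is $\full$ restricted to tame formulas.
\end{itemize}
\end{definition}

Thus $\PA\subseteq\clone\subseteq\tame\subseteq\full$. Let $\Rob$ be the conjunction of the axioms of Robinson arithmetic, and let $\Eq=\ada x\ada y(x=y\sqcup x\neq y)$. We read $x\leq y$ as $\exists v(v+x=y)$, and $\bar n$ is the term $0$ followed by $n$ primes. Other function symbols abbreviate their usual definitions in $\PA$. The partial recursive function with index $e$ is $\varphi_e$, and $\Tot(e)$ is the $\Pi_2$ formula saying that it is total.

All our games are static, so a machine may process its adversary's moves one at a time and at its own pace. We assume that the environment moves legally. To {\bf ask} a resource is to play in a fresh copy of it. In verifying a strategy for a sequent we may assume that the environment wins every copy of every resource, since otherwise the machine wins. In particular, questions to $\Succ$ and $\Eq$ are answered, and answered correctly. By asking $\Succ$ repeatedly, a machine obtains constants $c_0=0,c_1,c_2,\ldots$ naming the values of $\bar 0,\bar 1,\bar 2,\ldots$.

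\section{Some closure properties of provable computability}

Call a function $h$, with a given definition in $\PA$, {\bf provably computable} if $\clone\vdash\ada\vec x\ade y(y=h(\vec x))$.

\begin{lemma}\label{prim}
The provably computable functions include the primitive recursive ones and are closed under composition. If $\PA$ proves that an elementary formula $P(\vec x)$ is equivalent to $h(\vec x)=0$ for a provably computable $h$, then $\clone\vdash\ada\vec x(P\sqcup\neg P)$. In particular, $\clone\vdash\Eq$.
\end{lemma}

\begin{proof}
The initial functions and composition need only $\Succ$ and LC. If $h$ is defined by primitive recursion on $j$, apply CI to $\ada\vec x\ade y(y=h(\vec x,j))$. The basis and step follow by LC from the recursion equations, as in \cite[Section 11]{Jap10}. The sentence $\ada x(x=0\sqcup x\neq0)$ follows by CI from $0=0$ and $\forall x(x'\neq0)$. Together with the computability of $h$, it gives $\ada\vec x(P\sqcup\neg P)$ by LC.
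\end{proof}

The fast-growing functions below $\omega^\omega$ are defined by
\[
\FF_0(x)=x+1,\qquad \FF_{\alpha+1}(x)=\FF_\alpha^{\,x+1}(x),\qquad \FF_{\beta+\omega^{i+1}}(x)=\FF_{\beta+\omega^i(x+1)}(x),
\]
where $\beta$ is a multiple of $\omega^{i+1}$. Their graph has a bounded definition, and $\PA$ proves their totality and these equations \cite{Som}. A function is {\bf multiply recursive} if it is primitive recursive in some $\FF_\alpha$ with $\alpha<\omega^\omega$. As usual, $I\Sigma_2$ is arithmetic with induction for $\Sigma_2$ formulas, or equivalently for $\Pi_2$ formulas.

\begin{fact}[Paris \cite{Paris}, Sommer \cite{Som}; see also \cite{Bek}]\label{isigma}
$I\Sigma_2$ has the same $\Pi_2$ theorems as elementary arithmetic with the axioms ``$\FF_\alpha$ is total'' for all $\alpha<\omega^\omega$. The functions $\varphi_e$ with $I\Sigma_2\vdash\Tot(e)$ are exactly the multiply recursive ones.
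\end{fact}

\begin{lemma}\label{multi}
If $I\Sigma_2\vdash\Tot(e)$, then $\varphi_e$ is provably computable.
\end{lemma}

\begin{proof}
With symbols for the primitive recursive functions and the $\FF_\alpha$, the second theory of Fact \ref{isigma} is contained in a universal theory whose axioms $\PA$ proves. By Herbrand's theorem and definition by cases, there is a term $t$ in these symbols with $\PA\vdash\forall x(\varphi_e(x)=t(x))$. By Lemma \ref{prim}, it remains to treat the $\FF_\alpha$.

Let $C(\alpha)$ be $\ada x\ade y(y=\FF_\alpha(x))$, where the coefficients of $\alpha$ may be terms with variables. We show by induction on $i$ that $C(\beta+\omega^i)$ is deducible from $C(\beta)$ whenever $\beta$ has the form $\omega^na_n+\ldots+\omega^ia_i$.

For $i=0$, apply CI on $j$ to $\ada x\ade y(y=\FF_\beta^{\,j}(x))$, using $C(\beta)$ in the step. Then LC gives $C(\beta+1)$, by choosing $j=x+1$. For $i+1$, apply CI on $j$ to $C(\beta+\omega^ij)$. The basis is the hypothesis, and the step is the claim for $i$. Again LC gives $C(\beta+\omega^{i+1})$, by choosing $j=x+1$.

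Since $C(0)$ follows from $\Succ$, finitely many applications of the claim give $C(\alpha)$ for any $\alpha<\omega^\omega$.
\end{proof}

\section{The exact strength of $\clone$}

In this section all formulas are $\clone$-formulas. An {\bf option} of $F$ is either a surface occurrence of a choice quantifier, or a surface occurrence of a choice connective together with one of its components. It is a {\bf $\top$-option} if the operator is $\sqcup$ or $\ade$, and a {\bf $\bot$-option} otherwise. Number the options $1,2,\ldots$. For a new variable $y$, let $F_i(y)$ be the result of exercising option $i$: a quantified subformula is replaced by its instance at $y$, and a choice combination by the selected component. In the second case $y$ is a dummy. The formula $F_i(y)$ has fewer choice operators than $F$.

Fix a primitive recursive pairing bijection. For $f:\mathbb N\rightarrow\mathbb N$, put $f^{i,y}(n)=f(\pair{\pair{i,y},n}+1)$. We regard $f$ as a strategy whose present decision is $f(0)$, and which continues as $f^{i,y}$ after option $i$ is exercised with value $y$. Let $\wait_F(f)$ say that the first component of $f(0)$ is not the number of a $\top$-option of $F$.

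\begin{definition}\em
With $i$ ranging over the $\top$-options and $j$ over the $\bot$-options of $F$, the first-order formula $\Sol_F(f)$ is defined recursively as
\[
\bigwedge_i\forall y\Bigl(f(0)=\pair{i,y}\rightarrow\Sol_{F_i(y)}(f^{i,y})\Bigr)\ \wedge\ \Bigl(\wait_F(f)\rightarrow\|F\|\wedge\bigwedge_j\forall y\,\Sol_{F_j(y)}(f^{j,y})\Bigr).
\]
When it holds, we call $f$ a {\bf strategy function} for $F$.
\end{definition}

For elementary $F$, $\Sol_F(f)$ is equivalent to $F$.

A {\bf simple term} is built from number variables by primitive recursive function symbols and function variables. Write $G_1,\ldots,G_k\rhd F$ if there is a simple term $t$ such that
\[
\Sol_{G_1}(g_1)\wedge\ldots\wedge\Sol_{G_k}(g_k)\rightarrow\Sol_F(\lambda n.t)
\]
is provable in $\PA$ with $g_1,\ldots,g_k$ as uninterpreted symbols. The term may contain the free variables of the formulas; any other parameters can be set to $0$. Simple terms are closed under substitution and definition by cases. Hence $\rhd$ is closed under Cut, and a function can be assembled from terms for $f(0)$ and for the $f^{i,y}$.

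\begin{lemma}\label{simple}
If $\cltw\vdash\vec G\Rightarrow F$, then $\vec G\rhd F$.
\end{lemma}

\begin{proof}
We first establish two claims.

(a) {\em If $i$ is a $\top$-option of $F$, then $F_i(y)\rhd F$.} Given $g$, take $f$ with $f(0)=\pair{i,y}$ and $f^{i,y}=g$.

(b) {\em If $j$ is a $\bot$-option of $F$, then $F\rhd F_j(y)$.} We use induction on the number of choice operators. Let $g$ be a strategy function for $F$. If $\wait_F(g)$, take $g^{j,y}$. Otherwise $g(0)=\pair{i,z}$ for a $\top$-option $i$, and $g^{i,z}$ is a strategy function for $F_i(z)$. The two options occupy disjoint occurrences, so exercising both gives the same formula $H$ in either order. We have $F_i(z)\rhd H$ by the induction hypothesis, and $H\rhd F_j(y)$ by (a). The finitely many cases combine into one simple term.

Now use induction on the $\cltw$-proof, reading any constants in it as numerals. The Choose rules that act on the succedent are covered by (a), and those that act on the antecedent by (b). For Replicate, use the same function twice.

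Suppose $\vec G\Rightarrow F$ is obtained by Wait, and let $\vec g$ be strategy functions for $\vec G$. If $g_l(0)=\pair{i,z}$ for some $l$ and some $\top$-option $i$ of $G_l$, take the least such $l$. The sequent with $G_l$ replaced by the result of exercising $i$ is a premise. Apply its term, with $g_l^{i,z}$ in place of $g_l$ and $z$ in place of the new variable.

Otherwise every $\|G_l\|$ holds. The Stability Condition of Wait then gives $\|F\|$. For each $\bot$-option $j$ of $F$, the sequent $\vec G\Rightarrow F_j(y)$ is a premise. Let $f^{j,y}$ be the function supplied by its term, and let $f(0)=\pair{0,0}$. Again the cases combine into one simple term.
\end{proof}

\begin{lemma}\label{extract}
Suppose $F$ is deducible in $\clone$ from $G_1,\ldots,G_k$, and let $\vec x$ be the free variables of these formulas. There is a primitive recursive function $r=r(e_1,\ldots,e_k,\vec x)$ such that
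\begin{enumerate}
\item $I\Sigma_2\vdash\bigwedge_l\Tot(e_l)\rightarrow\Tot(r)$;
\item $\PA\vdash\bigwedge_l\bigl(\Tot(e_l)\wedge\Sol_{G_l}(\varphi_{e_l})\bigr)\rightarrow\Sol_F(\varphi_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the deduction, treating each step together with the hypotheses active at it.

{\em Case 1: a hypothesis or an axiom.} For the hypothesis $G_l$, take $r=e_l$. Any total function serves for an elementary axiom, and $\Succ$ has an obvious primitive recursive strategy function.

{\em Case 2: LC.} Substitute the functions obtained for the premises into the simple term of Lemma \ref{simple}. An index of the result is primitive recursive in $\vec e,\vec x$. A simple term in total functions is provably total in $I\Sigma_2$, whether or not those functions are correct strategies. This gives clause 1, and Lemma \ref{simple} gives clause 2.

{\em Case 3: CI,} with conclusion $\ada xH(x)$. Let $r_0(\vec e,\vec x)$ belong to the basis. Let $r_1(\vec e,d,\vec x,x)$ belong to the subdeduction, where $d$ is the index for the hypothesis $H(x)$. Define
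\[
s(0)=r_0(\vec e,\vec x),\qquad s(x+1)=r_1(\vec e,s(x),\vec x,x).
\]
Assume the $\varphi_{e_l}$ are total. By clause 1 for $r_0$ and $r_1$, $\Pi_2$-induction proves $\forall x\Tot(s(x))$. If they are also strategy functions for $\vec G$, then clause 2 and induction in $\PA$ prove $\forall x\,\Sol_{H(x)}(\varphi_{s(x)})$. Here we use that $x$ is not free in $\vec G$. Let $r$ be an index of the function $f$ with $f(0)=\pair{0,0}$, $f^{1,y}=\varphi_{s(y)}$, and value $0$ elsewhere. Since $\|\ada xH(x)\|=\top$, both clauses hold.
\end{proof}

\begin{theorem}\label{exact}
A sentence $X$ is provable in $\clone$ iff there is an index $e$ such that $I\Sigma_2\vdash\Tot(e)$ and $\PA\vdash\Sol_X(\varphi_e)$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{extract} with no hypotheses. For the other, let $f=\varphi_e$. There are finitely many sequences $\pi$ of options that can be exercised in succession, starting from $X$. With values $\vec y$, such a sequence leads to a formula $X_\pi(\vec y)$ and to a function $f_{\pi,\vec y}$, obtained by iterating $f\mapsto f^{i,y}$. Where $i_1,\ldots,i_p$ are the $\top$-options of $X_\pi$, let $D_\pi$ be
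\[
\ada\vec y\Bigl(\wait_{X_\pi}(f_{\pi,\vec y})\ \sqcup\ \ade z\bigl(f_{\pi,\vec y}(0)=\pair{i_1,z}\bigr)\ \sqcup\ldots\sqcup\ \ade z\bigl(f_{\pi,\vec y}(0)=\pair{i_p,z}\bigr)\Bigr).
\]
The value $f_{\pi,\vec y}(0)$ is $f$ applied to a primitive recursive function of $\vec y$. So $\clone\vdash D_\pi$, by Lemmas \ref{prim} and \ref{multi} and LC. We expand the abbreviations in $\Sol_X(f)$ in the same way as in the $D_\pi$.

The sequent with antecedent $\Sol_X(f)$ and all the $D_\pi$, and with succedent $X$, has the following uniform solution. The machine keeps a sequence $\pi$, initially empty, and constants $\vec c$ for which $\Sol_{X_\pi(\vec c)}(f_{\pi,\vec c})$ is true. It asks $D_\pi$ about $\vec c$. If the answer is an option and a constant, it makes that move in the succedent and extends $\pi,\vec c$. If the answer is ``wait'', it takes the environment's next unprocessed move in the succedent, when there is one, and extends $\pi,\vec c$ by that move. It uses $0$ as the value of the environment's dummy variables.

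The definition of $\Sol$ shows that the invariant is preserved. The play ends in a waiting state with all moves processed. There $\|X_\pi(\vec c)\|$ is true, so the machine wins. No replications are made. By Fact \ref{known}, the sequent is provable in $\cltw$, and LC gives $X$.
\end{proof}

Following \cite{cla4}, a machine {\bf runs in time $\tau$} if each of its moves comes within $\tau(\ell)$ steps of the preceding move by either player, or of the start. Here $\ell$ is the size of the environment's largest move so far.

\begin{corollary}
1. $\clone$ is conservative over $\PA$.

2. A sentence $X$ has a multiply recursive time solution iff $\clone\vdash\theta\rightarrow X$ for some true elementary sentence $\theta$.

3. A function is multiply recursive iff its graph is defined by an elementary formula $P$ with $\clone\vdash\ada x\ade yP(x,y)$.
\end{corollary}

\begin{proof}
Clause 1 holds because $\Sol_X(f)$ is equivalent to $X$ for elementary $X$. For clause 3, one direction is Lemma \ref{multi}. For the other, the value at $x$ can be read off a strategy function for $\ada x\ade yP$.

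For clause 2, we first check that $X$ has a multiply recursive time solution iff it has a multiply recursive strategy function. Following such a function takes a bounded number of evaluations, each in multiply recursive time. Conversely, let $\cal M$ solve $X$ in time $\tau$. Simulate $\cal M$, presenting each move of the environment only after $\cal M$ has been silent for more than $\tau(\ell)$ steps. At such a moment $\cal M$ will not move again unless the environment does, so the position is won. Recording ``wait'' at these moments, and the moves of $\cal M$ otherwise, gives a strategy function primitive recursive in $\tau$.

If $\theta$ is true, then $\theta\rightarrow X$ and $X$ have the same strategy functions. So Theorem \ref{exact} gives the implication from right to left. For the converse, choose $e$ with $I\Sigma_2\vdash\Tot(e)$ and $\Sol_X(\varphi_e)$ true, and let $\theta$ be $\Sol_X(\varphi_e)$. Reasoning by cases on $\theta$, $\PA$ proves $\Sol_{\theta\rightarrow X}(\varphi_e)$. Apply Theorem \ref{exact}.
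\end{proof}

In clause 2, the game $\theta\rightarrow X$ is just $X$ with a fixed prefix on its moves. So $\clone$ captures multiply recursive time in the extensional sense used for the later systems. For example, it proves that the diagonal function $x\mapsto\FF_{\omega^x}(x)$ is total. It cannot prove that this function is computable, even with all true elementary sentences as additional axioms.

\section{The soundness and completeness of $\full$}

\begin{lemma}\label{sound}
Every theorem of $\full$ is computable, and a solution can be constructed from a proof and uniform solutions for its LC steps.
\end{lemma}

\begin{proof}
We show that $\vec G\br F$ is computable for each step $F$ with active hypotheses $\vec G$. This is clear for hypotheses and axioms, and for LC it follows by Cut and Contraction.

For CI we argue as in \cite{Jap10}. We have solutions of $\vec G\br H(0)$ and $\vec G,H(x)\br H(x')$. Running the second with $x=n$ solves $\vec G,H(n)\br H(n+1)$. Repeated Cut and Contraction therefore give, effectively in $n$, a solution ${\cal M}_n$ of $\vec G\br H(n)$. To win $\vec G\br\ada xH(x)$, wait until $n$ is chosen and continue as ${\cal M}_n$.
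\end{proof}

Let $P(x)$ be an elementary formula whose free variables are among $x,w$. Define
\begin{align*}
E_P&=\ada x\ada y\bigl((P(x)\rightarrow P(y))\sqcup(P(y)\rightarrow P(x))\bigr),\\
B_P(m)&=\exists u(u\leq m\wedge P(u)),\\
T_P(m)&=\ !E_P\rightarrow\ade z\bigl(B_P(m)\rightarrow P(z)\bigr).
\end{align*}
Whenever the questioner in $!E_P$ completes the choice of $x,y$ at a current leaf, we call this a {\bf query}. It is answered by choosing a disjunct at that node, which settles it in all threads through the node. Only finitely many queries arise by any given time. The answering player wins $!E_P$ if every query is answered and all answers are true.

\begin{lemma}\label{tour}
$\full\vdash\ada m\forall w\,T_P(m)$, and $\tame\vdash\ada m\ada w\,T_P(m)$.
\end{lemma}

\begin{proof}
Apply CI to $\forall w\,T_P(m)$. The basis follows by LC from the $\PA$-theorem $\forall w(B_P(0)\rightarrow P(0))$, by choosing $0$ for $z$. For the step we show that
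\[
\forall w\forall v\bigl(B_P(v')\rightarrow B_P(v)\vee P(v')\bigr),\ \ \Succ,\ \ \forall w\,T_P(m)\ \br\ \forall w\,T_P(m')
\]
is valid. Its first formula is a theorem of $\PA$.

The machine asks $\Succ$ for a name $c$ of $m'$. It splits the resource $!E_P$ of the succedent into threads $0$ and $1$. It plays copycat between the subtree at $0$ and the $!E_P$ of the hypothesis $\forall w\,T_P(m)$. When the hypothesis announces $z$, the machine makes the query $(z,c)$ in thread $1$. If the answer is $P(z)\rightarrow P(c)$, it outputs $c$. If the answer is $P(c)\rightarrow P(z)$, it outputs $z$.

Fix any $w$. We may assume that the environment wins the $!E_P$ of the succedent for this $w$. By copycat, the machine then wins the $!E_P$ of the hypothesis. So $z$ is announced and satisfies $B_P(m)\rightarrow P(z)$. The query is answered truly. If $B_P(m')$ holds, then $P(z)$ or $P(c)$ holds, and hence the output satisfies $P$.

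For $\ada w$ the strategies are the same, except that the machine first waits for $w$ and, in the step, copies it to the hypothesis. All formulas involved are then tame.
\end{proof}

Taking $P(x)$ to be $w=x$, we obtain $\full\vdash\Fin$. Let $\Sigma$ be the list
\[
\Rob,\ \ \Succ,\ \ \Eq,\ \ \Fin.
\]
All four sentences are theorems of $\full$. Call an interpretation {\bf regular} if its structure is isomorphic to the standard model.

\begin{lemma}\label{refute}
There is a machine that wins $\Sigma\br\bot$ under every interpretation that is not regular, and makes only legal moves under every interpretation.
\end{lemma}

\begin{proof}
The machine shares its time among infinitely many processes, one for each constant $m$. Process $m$ opens its own copy of $\Fin$ and chooses $m$ there. It then answers the queries in that copy, oldest first.

The process keeps a {\bf protected} constant $p$, initially $0$. Given a query $(x,y)$, it asks $\Eq$ whether $x=p$. If so, it answers $w=y\rightarrow w=x$. If not, it answers $w=x\rightarrow w=y$. Two properties are immediate:
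\begin{itemize}
\item the answer is true for $w=p$;
\item the answer is true for every $w$ different from both $x$ and $y$.
\end{itemize}
Between queries, and while idle, the process checks whether the environment has announced $z$. The first time it sees $z$, it uses $\Succ$ and $\Eq$ to find an $n$ such that $c_n$ differs from $z$ and from all constants in the queries answered so far. It sets $p=c_n$ permanently and resumes answering. All these moves are legal.

Consider an interpretation that is not regular. We may assume that $\Rob$ is true and that $\Succ$ and $\Eq$ answer correctly. The numerals have distinct values, so the search for $n$ ends. Also, some element is not the value of a numeral, since otherwise $\Rob$ would make the structure standard. Let $m$ name such an element. It has $n$ successive predecessors for every $n$, so $\bar n\leq m$ for every $n$.

Process $m$ answers every query. If $z$ is never announced, all its answers are true for $w=0$, and the environment loses the consequent $\ade z(\ldots)$. If $z$ is announced, take $w=c_n$. The answers given before the change of $p$ are true by the second property, and the later ones by the first. But $w\leq m$ and $w\neq z$. In both cases the environment loses this copy of $\Fin$.
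\end{proof}

\begin{lemma}\label{transfer}
From a solution $\cal M$ of $X^\dagger$ one can construct a machine that wins $\Succ,\Eq\br X$ under every regular interpretation, and makes only legal moves under every interpretation.
\end{lemma}

\begin{proof}
Let $^*$ be regular, and let $v(c)$ be the natural number corresponding to the constant $c$. The machine computes $v(c)$ by using $\Eq$ to compare $c$ with $c_0,c_1,\ldots$. For a run $\Gamma$, let $v(\Gamma)$ be the result of replacing each constant $c$ chosen for a choice quantifier by $v(c)$.

For any formula $F$ and valuation $\nu$, the run $\Gamma$ has the same legality and winner in $\nu[F^*]$ as $v(\Gamma)$ has in $(v\circ\nu)[F^\dagger]$. This is proved by induction on $F$. For atoms it holds because $v$ induces an isomorphism. For blind quantifiers it holds because $v$ is onto. For the other operators the defining clauses are the same on both sides.

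The machine simulates $\cal M$. It passes the environment's moves in $X$ to $\cal M$ after applying $v$. It makes the moves of $\cal M$ in $X$, with each chosen number $n$ replaced by $c_n$. Let $\Gamma$ be the real run of $X$ and $\Delta$ the simulated one. Then $v(\Gamma)$ is a $\top$-delay of $\Delta$. Since $\Delta$ is won and $X^\dagger$ is static, $v(\Gamma)$ is won. Hence so is $\Gamma$.

Legality is decidable and does not depend on the interpretation. So the machine can omit any illegal move, which changes nothing in the case just considered.
\end{proof}

\begin{theorem}\label{complete}
For every sentence $X$, with or without recurrences, the following are equivalent:
\begin{enumerate}
\item $X$ is computable;
\item $\Rob,\Succ,\Eq,\Fin\br X$ is valid;
\item $\full\vdash X$.
\end{enumerate}
Furthermore, solutions of $X^\dagger$ and uniform solutions of the formula in clause 2 can be effectively converted into each other.
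\end{theorem}

\begin{proof}
Assume clause 1. Run the machines of Lemmas \ref{refute} and \ref{transfer} in parallel, giving them disjoint sets of threads of $\Succ$ and $\Eq$. Neither moves illegally. If the interpretation is not regular, the first makes the environment lose a resource. If it is regular, the second either does the same or wins $X$. This proves clause 2.

Clause 2 gives clause 3 by one application of LC. Clause 3 gives clause 1 by Lemma \ref{sound}. All the constructions are effective.
\end{proof}

In particular, $\full$ proves every true elementary sentence. Lemma \ref{refute} also gives categoricity with no appeal to Tennenbaum's theorem. If the four sentences of $\Sigma$ can be won under an interpretation, even by strategies that are not algorithmic, then the interpretation is regular.

\section{Tame arithmetic}

The sentence $\Fin$ has one recurrence in the scope of one blind quantifier. We now show that this feature is indispensable.

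\begin{theorem}\label{tameone}
$\tame$ is conservative over $\PA$. For a $\Sigma_1$ formula $P(x,y)$, it proves $\ada x\ade yP$ iff $\PA\vdash\forall x\exists yP$.
\end{theorem}

\begin{proof}
For a $\clone$-formula $F$, with $i$ ranging over its $\top$-options and $j$ over its $\bot$-options, define the elementary formula
\[
W(F)=\bigvee_i\exists y\,W(F_i(y))\ \vee\ \Bigl(\|F\|\wedge\bigwedge_j\forall y\,W(F_j(y))\Bigr).
\]
Then $\neg W(F)$ logically implies $W(\neg F)$, by induction on the number of choice operators. Indeed, assume $\neg W(F)$. The induction hypothesis gives $W(\neg F_i(y))$ for all $i,y$. If $\|F\|$ is false, the last disjunct of $W(\neg F)$ holds. If it is true, some $W(F_j(y))$ fails, and an earlier disjunct of $W(\neg F)$ holds.

For tame $F$, define an elementary formula $F^c$ as follows. If $F$ is a literal, $\top$, $\bot$, or begins with a blind quantifier, it is recurrence-free, and we put $F^c=W(F)$. Otherwise $^c$ commutes with $\wedge,\vee$, turns $\sqcap,\sqcup,\ada,\ade$ into $\wedge,\vee,\forall,\exists$, and erases $!$ and $?$.

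Fix an interpretation and a valuation. Call a game {\bf winnable} if some machine with some oracle wins it. We claim that $F$ is winnable if $F^c$ is true, and that $\neg F$ is winnable otherwise.

In the base case, a machine with an oracle for truth keeps $W$ true of the current position. It moves when one of the first disjuncts holds, and otherwise waits in a won position. For the parallel and choice operators, combine or select the strategies for the components; countably many oracles can be joined into one. For the recurrences, use the passage from $A$ to $!A$ and the validity of $A\rightarrow\,?A$. This proves the claim.

A game and its negation cannot both be winnable, since by modus ponens $\bot$ would be. Hence $F$ is winnable iff $F^c$ is true. By Fact \ref{known}, LC therefore preserves the truth of the translations, under every interpretation and valuation.

Now take an interpretation whose structure is a model of $\PA$. The translations of the axioms are true. CI preserves the truth of translations, by the induction axiom for the translated formula. So $\tame\vdash F$ implies that $F^c$ holds in every countable model of $\PA$, that is, $\PA\vdash F^c$. This gives conservativity and one half of the second statement.

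For the other half, let $P$ be $\exists t\,\delta(x,y,t)$ with $\delta$ bounded. Lemma \ref{prim} gives $\ada x\ada y\ada t(\delta\sqcup\neg\delta)$. This sentence and $\forall x\exists yP$ logically imply $\ada x\ade yP$: test all pairs of constants $y,t$ until one succeeds.
\end{proof}

One might expect all finite-depth theorems of $\tame$ to have solutions in $\PA$-provably recursive time. They do not.

\begin{theorem}\label{tametwo}
Let $\varphi_e$ be total, and let $U(k,x)$ be the $\Sigma_1$ formula saying that $\varphi_e(k)$ converges to $x$. Then
\[
\tame\vdash\ada k\ade x\bigl(x\leq k'\wedge\neg U(k,x)\bigr).
\]
Consequently, for every recursive $\tau$, some finite-depth theorem of $\tame$ has no solution running in time $\tau$.
\end{theorem}

\begin{proof}
$\PA$ proves that $U(k,x)$ holds for at most one $x$. We use the following formulas.
\begin{itemize}
\item $H(j,t)$ is a $\Sigma_1$ formula saying that $\varphi_e(i)$ converges within $t$ steps for all $i\leq j$.
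\item $A(k,x,y)$ is $U(k,x)\rightarrow U(k,y)$.
\item $g(k,j,Y)$ says that $Y$ codes a subset of $\{0,\ldots,k+1\}$ with more than $\min(j,k)$ elements, none of which satisfies $U(k,\cdot)$.
\item $G(k,j)$ is $\ade Yg(k,j,Y)$.
\end{itemize}
Let $P(x)$ be $U(k,x)$, with $k$ in the role of $w$. Consider the sentences
\begin{align*}
K&=\ada m\ada k\,T_P(m),\\
L&=\ada k\ada j\ada z\bigl((B_P(k')\rightarrow U(k,z))\rightarrow G(k,j)\bigr),\\
R&=\ada k\ada j\ada t\ada x\ada y\Bigl(H(j,t)\wedge\bigl(A(k,x,y)\rightarrow G(k,j')\bigr)\wedge\bigl(A(k,y,x)\rightarrow G(k,j')\bigr)\rightarrow G(k,j)\Bigr).
\end{align*}

{\em Step 1: these sentences are provable.} For $K$ this is Lemma \ref{tour}. For $L$ and $R$, by Theorem \ref{exact}, it suffices to give primitive recursive strategies whose correctness $\PA$ proves. For $L$, answer $\{0,\ldots,k+1\}\setminus\{z\}$.

For $R$, suppose first that $j\geq k$. Run $\varphi_e(k)$ for $t$ steps. If it converges to $v$, answer $\{0,\ldots,k+1\}\setminus\{v\}$. Otherwise $H(j,t)$ is false.

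Suppose next that $j<k$. Wait until one of the two occurrences of $G(k,j')$ supplies a set $Y\subseteq\{0,\ldots,k+1\}$ with more than $j+1$ elements. Until then the antecedent is lost by the environment, because $A(k,x,y)$ or $A(k,y,x)$ is true. Say $Y$ comes from the first occurrence; the other case is symmetric. Answer $Y\setminus\{x\}$. If $A(k,x,y)$ is true, then $g(k,j',Y)$ holds unless the antecedent is lost. If it is false, then $x$ is the unique number satisfying $U(k,\cdot)$. Either way the machine wins.

{\em Step 2: the formula $\Rob,\Succ,K,L,R\br\ada kG(k,0)$ is valid.} Since $\varphi_e$ is total, the machine can compute for each number $j$ a number $t_j$ with $H(j,t_j)$ true. By $\Sigma_1$-completeness, $H(c_j,c_{t_j})$ holds in every model of $\Rob$.

Given $k$, the machine obtains a name $m$ of $k'$ and chooses $m,k$ in $K$. It then grows a binary tree of threads of the resource $K$, attending fairly to all leaves. When a leaf $\sigma$ has an unanswered query, the machine takes the oldest one, say $(x,y)$, and splits $\sigma$. It answers $A(k,x,y)$ in $\sigma0$ and $A(k,y,x)$ in $\sigma1$. It keeps doing this even after $z$ has been announced.

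Call $\sigma$ {\bf decided} if the machine sees $z$ announced in $\sigma$ while $\sigma$ is a leaf. A node $\sigma$ of length $j$ may acquire a {\bf value}, in one of two ways.
\begin{itemize}
\item If $\sigma$ is decided, its value is the answer of $L$ to $k,c_j,z$.
\item If $\sigma$ is split while undecided, on the query $(x,y)$, the machine opens a copy of $R$ with $k,c_j,c_{t_j},x,y$. It supplies the values of $\sigma0$ and $\sigma1$, as they appear, in the two occurrences of $G(k,j')$. The answer of this copy is the value of $\sigma$.
\end{itemize}
A value $Y$ is {\bf correct} if $g(k,c_j,Y)$ holds. The machine outputs the value of the root.

Call a node {\bf true} if all answers given on the way to it are true. The root is true, and every true node that is split has a true child. So every true node lies on a maximal path of true nodes, finite or infinite. In the thread along such a path, all queries are answered truly. The environment must therefore announce there a $z$ with $B_P(k')\rightarrow U(k,z)$. It follows that every true decided node acquires a correct value. It also follows that every maximal path of true nodes has a decided node, and that the last node of a finite such path is decided.

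Suppose a true node $\sigma$ acquires no correct value. Then it is undecided and is split. If all its true children acquired correct values, the machine would win the antecedent of its copy of $R$, because the conjunct belonging to an untrue child has a false hypothesis. The value of $\sigma$ would then be correct. So some true child of $\sigma$ acquires no correct value.

If the root acquired no correct value, repeating this argument would give an infinite path of true undecided nodes, which is impossible. Hence the output is correct.

{\em Step 3: conclusion.} By LC we obtain $\ada kG(k,0)$. Computing the least element of the set supplied (Lemma \ref{prim}) gives the sentence of the theorem.

Finally, let $\tau$ be recursive. Define $\varphi_e(k)$ as follows. Run the $k$th machine in the play where the environment chooses $k$ at the start. If it answers within the time allowed by $\tau$, return its answer, and otherwise return $0$. This function is total. If the $k$th machine solved our sentence in time $\tau$, its answer $x$ to $k$ would satisfy both $U(k,x)$ and $\neg U(k,x)$.
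\end{proof}

\section{Some variations of $\full$}\label{variations}

{\em Effective subsystems.} Let $\Theta$ be a recursively axiomatized extension of ZFC. Allow LC in $\full$ only when $\Theta$ proves, of a particular machine, that it is a uniform solution for the step. The resulting theory is recursively enumerable. The constructions in Theorem \ref{complete} are effective and were verified in ZFC. So this theory proves $X$ iff $\Theta$ proves, of a particular machine, that it solves $X^\dagger$. This is a counterpart, for the language with recurrences, of the completeness theorem for {\bf CLA9} in \cite{cla8}. Here all the additional strength enters through statements of pure logic.

\medskip
{\em Universes with unnamed objects.} Later presentations of CL, such as \cite{cl12}, allow objects that no constant names. Lemmas \ref{sound} and \ref{tour} are unaffected by this change. The machine of Lemma \ref{refute} still wins whenever $\Rob$ fails or some named object is not the value of a numeral. In the remaining case the map $v$ of Lemma \ref{transfer} is defined on all constants and preserves the truth of atoms, so the argument works for every operator except the blind quantifiers. Hence, under this semantics, Theorem \ref{complete} holds for all sentences without blind quantifiers.

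It holds for all sentences once $\forall w\,?\,\ade x(x=w)$ is added to the axioms and to $\Sigma$. This sentence is computable, by choosing every constant in some thread. The environment loses it whenever an object is unnamed. Under the semantics of \cite{Jap10} it is logically valid. Under the later semantics some addition is necessary. Lemma \ref{sound} holds for every model of $\PA$ in which the constants name the standard elements, so without an addition the elementary theorems would be those of $\PA$.

\medskip
We have not characterized the finite-depth theorems of $\tame$ exactly. Nor have we determined the strength of the subsystem {\bf CLA3} of \cite{Jap10}, which has no blind quantifiers, beyond the upper bound that Theorem \ref{exact} provides.

\end{document}
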